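# Generalised cycles and AF algebras: a proof by matrix determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Sims proved that a finitely aligned higher-rank graph whose $C^*$-algebra is approximately finite-dimensional (AF) has no generalised cycles. We give a short proof, with no case distinction, based on the matrix identity $\det e^x=e^{\operatorname{Tr}x}$. We also give a direct proof of their converse for higher-rank graphs with finitely many vertices.

## 1. Introduction

We give a new proof of the main theorem of [ES]. The definitions are recalled in Section 2.

**Theorem A** (Evans–Sims [ES, Theorem 3.4]). *Let $\Lambda$ be a finitely aligned $k$-graph. If $C^*(\Lambda)$ is AF, then $\Lambda$ contains no generalised cycle.*

### Previous work

For directed graphs, the result goes back to Kumjian, Pask and Raeburn [KPR, Theorem 2.4]. The only published proof of the general theorem that I know is that of Evans and Sims. It has two cases.

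If the generalised cycle has an "entrance", it gives an infinite projection. This case comes from Evans's thesis [Ev].

Otherwise it gives a unitary $U$ in a corner of $C^*(\Lambda)$, and $U$ is an eigenvector of nonzero weight for a circle action. Following Bratteli, Elliott and Herman [BEH], Evans and Sims take a tracial state on the corner and average it to an invariant trace $\tau$. They compute that $\tau(U^*\delta(U))\ne0$, where $\delta$ is the generator of the action. A result of Pusz and Woronowicz [PW] on unbounded derivations then shows that $U$ is not connected to $1$. This contradicts the connectedness of the unitary group of an AF algebra.

One can replace the trace argument by K-theory: a path from $U$ to $1$ would, by Bott periodicity, make $[1]$ a torsion element of $K_0$. This exchanges one substantial input for another.

Among later works, [JKK] uses the same obstruction for labelled graphs, and [HLM] detects generalised cycles with an entrance through graded K-theory.

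### What is new

The contribution is the proof. It uses no entrances, infinite projections, tracial states, derivations, homotopies of unitaries or K-theory. In their place it uses three elementary facts:

- Exponentials are dense in $M_N(\mathbb C)$, since every invertible matrix is an exponential.
- For $x\in M_N(\mathbb C)$ we have $\det e^x=e^{\operatorname{Tr}x}$.
- The function $z\mapsto z^m$ has a continuous logarithm on the unit circle $\mathbb T$ only if $m=0$.

The winding number of a determinant is a familiar obstruction; see Exel and Loring [EL]. The closest precedent is due to Gardella [G, §2.1], who uses it to show that direct limit circle actions on UHF algebras do not have the Rokhlin property. There the action preserves the approximating matrix algebras, which we cannot assume. We get around this by approximating a loop of *logarithms*. Such a loop can be moved into a finite-dimensional subalgebra by linear interpolation, whatever the action is.

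Section 3 contains the whole proof of Theorem A. Section 4 is a supplement that reproves the characterisation for finitely many vertices [ES, Theorem 5.2]. No result of [ES] is used.

## 2. Definitions and standard facts

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ satisfying unique factorisation: if $d(\lambda)=m+n$, then $\lambda=\mu\nu$ for unique $\mu,\nu$ of degrees $m,n$. Morphisms are called *paths*, and $r,s$ denote range and source. The set $\Lambda^0$ of *vertices* consists of the paths of degree $0$. For $E\subseteq\Lambda$ and $v\in\Lambda^0$, put $vE=E\cap r^{-1}(v)$ and $Ev=E\cap s^{-1}(v)$.

An *extension* of $\mu$ is a path $\mu\alpha$. Let $\operatorname{MCE}(\mu,\nu)$ be the set of common extensions of $\mu$ and $\nu$ of degree $d(\mu)\vee d(\nu)$, the coordinatewise maximum. By unique factorisation, every common extension of $\mu$ and $\nu$ extends an element of $\operatorname{MCE}(\mu,\nu)$. We assume that $\Lambda$ is *finitely aligned*, meaning that all these sets are finite.

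A set $E\subseteq v\Lambda$ is *exhaustive* if every path in $v\Lambda$ has a common extension with some element of $E$.

A *generalised cycle* is a pair $(\mu,\nu)$ of distinct paths, with the same range and the same source, such that $\mu\tau$ and $\nu$ have a common extension for every $\tau\in s(\mu)\Lambda$.

The algebra $C^*(\Lambda)$ is the universal $C^*$-algebra generated by elements $s_\lambda$, $\lambda\in\Lambda$, subject to the following relations.

- **(CK1)** The $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections.
- **(CK2)** $s_\mu s_\nu=s_{\mu\nu}$ whenever $s(\mu)=r(\nu)$.
- **(CK3)** $s_\mu^*s_\nu=\sum_{\mu\alpha=\nu\beta\in\operatorname{MCE}(\mu,\nu)}s_\alpha s_\beta^*$.
- **(CK4)** $\prod_{\alpha\in E}(s_v-s_\alpha s_\alpha^*)=0$ for every finite exhaustive $E\subseteq v\Lambda$.

A special case of (CK3) is
$$
s_\alpha^*s_{\alpha'}=\delta_{\alpha,\alpha'}\,s_{s(\alpha)}\qquad\text{when }d(\alpha)=d(\alpha').\tag{1}
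$$

We use three standard facts, all of which the original proof also uses.

**(F1)** Every $s_v$ is nonzero [RSY, Proposition 2.12].

**(F2)** For each $i\le k$, the universal property gives a strongly continuous action $\gamma$ of $\mathbb T$ on $C^*(\Lambda)$ with $\gamma_z(s_\lambda)=z^{d(\lambda)_i}s_\lambda$.

**(F3)** Let $A$ be AF, that is, the closure of an increasing union of finite-dimensional $C^*$-subalgebras $A_j$. If $p\in A$ is a projection, then $pAp$ is AF, and its approximating subalgebras can be chosen to contain $p$.

To see (F3), apply functional calculus to a self-adjoint approximant of $p$ to get a projection $q\in A_j$ with $\|p-q\|<1$. Then $p$ and $q$ are unitarily equivalent in the unitisation of $A$, so $pAp\cong qAq=\overline{\bigcup_{l\ge j}qA_lq}$.

## 3. Proof of Theorem A

**Lemma.** *Let $B\ne0$ be a unital AF algebra with a strongly continuous action $\gamma$ of $\mathbb T$. Suppose that $V\in B$ and $n\in\mathbb Z$ satisfy $V^*V=1$ and $\gamma_z(V)=z^nV$ for all $z\in\mathbb T$. Then $n=0$.*

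*Proof.* Write $B=\overline{\bigcup_jB_j}$, where $1\in B_1\subseteq B_2\subseteq\cdots$ are finite-dimensional $C^*$-subalgebras. Exponentials are dense in each $B_j$, so there is $h\in B$ with $\|e^h-V\|<1$. For every $z\in\mathbb T$,
$$
\big\|z^{-n}V^*e^{\gamma_z(h)}-1\big\|=\big\|V^*\gamma_z(e^h-V)\big\|\le\|e^h-V\|<1 .
$$

Approximate $V^*$ by an element $w\in\bigcup_jB_j$. Approximate the continuous loop $z\mapsto\gamma_z(h)$ uniformly by a polygonal loop $f$ whose finitely many vertices lie in $\bigcup_jB_j$. Multiplication and the exponential are continuous in the Banach algebra $C(\mathbb T,B)$, so for sufficiently close approximations we still have
$$
\sup_{z\in\mathbb T}\big\|z^{-n}we^{f(z)}-1\big\|<1 .
$$

Now $w$ and all the $f(z)$ lie in a single $B_j$, which we embed unitally in some $M_N(\mathbb C)$ with $N\ge1$. The power series for the logarithm gives a continuous $g:\mathbb T\to M_N(\mathbb C)$ such that $z^{-n}we^{f(z)}=e^{g(z)}$. Taking determinants gives
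$$
z^{nN}=\det(w)\,e^{\operatorname{Tr}f(z)-\operatorname{Tr}g(z)}\qquad(z\in\mathbb T).
$$
So the constant $\det(w)$ is nonzero, and $z^{nN}$ has a continuous logarithm on $\mathbb T$. Hence $n=0$. ∎

*Proof of Theorem A.* Suppose that $(\mu,\nu)$ is a generalised cycle, and let $v=s(\mu)=s(\nu)$. The corner $B=s_vC^*(\Lambda)s_v$ is a nonzero unital AF algebra by (F1) and (F3). We apply the Lemma to
$$
V=s_\nu^*s_\mu=\sum_{\mu\alpha=\nu\beta\in\operatorname{MCE}(\mu,\nu)}s_\beta s_\alpha^*\ \in B .
$$

The finite set $E=\{\alpha:\mu\alpha\in\operatorname{MCE}(\mu,\nu)\}$ is exhaustive. Indeed, for $\tau\in v\Lambda$, the paths $\mu\tau$ and $\nu$ have a common extension $\mu\tau\rho$. This path extends $\mu\alpha$ for some $\alpha\in E$. Cancelling $\mu$, we see that $\tau\rho$ extends both $\tau$ and $\alpha$.

In the sum for $V$, the paths $\beta$ are distinct and of equal degree, and so are the paths $\alpha$. Using (1) for the $\beta$'s, and then (1) and (CK4) for the $\alpha$'s, we get
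$$
V^*V=\sum_{\alpha\in E}s_\alpha s_\alpha^*=s_v .
$$

The distinct paths $\mu$ and $\nu$ have a common extension, so their degrees differ by unique factorisation. Choose $i$ with $n=d(\mu)_i-d(\nu)_i\ne0$. The action $\gamma$ in (F2) fixes $s_v$, so it restricts to $B$, and $\gamma_z(V)=z^nV$. This contradicts the Lemma. ∎

## 4. Supplement: finitely many vertices

A *cycle* is a path $\lambda\notin\Lambda^0$ with $r(\lambda)=s(\lambda)$. An *edge* is a path whose degree is a standard basis vector of $\mathbb N^k$. The graph is *row-finite* if there are only finitely many paths of any given range and degree.

**Theorem B** (Evans–Sims [ES, Theorem 5.2]). *Let $\Lambda$ be a finitely aligned $k$-graph with finitely many vertices.*

*(a) $C^*(\Lambda)$ is AF if and only if $\Lambda$ has no cycle.*

*(b) $C^*(\Lambda)$ is finite-dimensional if and only if $\Lambda$ is row-finite and has no cycle. In that case there is an isomorphism*
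$$
\bigoplus_{v\in\Lambda^0,\ v\Lambda=\{v\}}M_{\Lambda v}(\mathbb C)\cong C^*(\Lambda)
$$
*taking each matrix unit $\theta_{\alpha,\beta}$ to $s_\alpha s_\beta^*$.*

The original proof of (a) is an induction through relative Cuntz–Krieger algebras. It uses their gauge-invariant uniqueness theorem and the theorem that extensions of AF algebras are AF. We instead exhibit the finite-dimensional subalgebras, in the spirit of the analysis of the core in [RSY, §3]. The argument for (b) is essentially that of [ES] and is included for completeness.

*Proof of (a).* A cycle $\lambda$ gives the generalised cycle $(\lambda,r(\lambda))$, so necessity follows from Theorem A.

Suppose that there is no cycle. List the vertices as $v_1,\dots,v_L$ so that $r(e)$ comes strictly before $s(e)$ for every edge $e$. In particular, no path is a product of $L$ edges.

We first enlarge any finite set $S$ of edges to a finite set $T$ of edges with the property
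$$
e,f\in T,\quad e\ne f,\quad e\alpha=f\beta\in\operatorname{MCE}(e,f)\quad\Longrightarrow\quad\alpha,\beta\in T.\tag{2}
$$
Such $\alpha,\beta$ are edges, because distinct edges with a common extension have different degrees.

Start with $S$. For $i=1,\dots,L$ in turn, add all $\alpha,\beta$ that arise from pairs $e\ne f$ with range $v_i$ in the current set. Each step adds finitely many edges, by finite alignment. Their ranges $s(e)$ and $s(f)$ come after $v_i$. Thus no edge with range $v_i$ is added at or after step $i$, and the final set $T$ satisfies (2).

Put $D=\operatorname{span}\{s_v:v\in\Lambda^0\}$ and $X=\operatorname{span}\{s_e:e\in T\}$. Then $1\in D$. Writing products of subspaces for their linear spans, we have
$$
DX=XD=X,\qquad X^L=0,\qquad X^*X\subseteq D+XX^*,
$$
where the inclusion follows from (CK3) and (2). Set $X^0=(X^*)^0=D$. Induction gives $X^*X^a\subseteq X^{a-1}+X^aX^*$ for $a\ge1$. Hence the $*$-algebra generated by $D$ and $X$ is
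$$
\sum_{0\le a,b<L}X^a(X^*)^b,
$$
which is finite-dimensional.

It follows that $D$ and $\{s_e:e\in S\}$ generate a finite-dimensional $C^*$-algebra. Let $S$ run through an increasing sequence of finite sets whose union is the set of all edges. The resulting algebras increase and have dense union, so $C^*(\Lambda)$ is AF. ∎

*Proof of (b).* Suppose that $C^*(\Lambda)$ is finite-dimensional. Then there is no cycle, by (a). The projections $s_\lambda s_\lambda^*$ with $\lambda$ of a fixed degree are nonzero and mutually orthogonal, by (1) and (F1). So $\Lambda$ is row-finite.

Conversely, suppose that $\Lambda$ is row-finite and has no cycle. Then path lengths are bounded, so $\Lambda$ is finite. Let $\Sigma$ be the set of paths $\alpha$ with no proper extension, that is, with $s(\alpha)\Lambda=\{s(\alpha)\}$. By (CK3), $s_\alpha^*s_\beta=\delta_{\alpha,\beta}s_{s(\alpha)}$ for $\alpha,\beta\in\Sigma$. So the elements $s_\alpha s_\beta^*$, for $\alpha,\beta\in\Sigma$ with $s(\alpha)=s(\beta)$, are nonzero matrix units spanning a copy of the stated direct sum.

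Every path extends to an element of $\Sigma$, so $v\Sigma$ is exhaustive for every vertex $v$. By (CK4), $s_v=\sum_{\alpha\in v\Sigma}s_\alpha s_\alpha^*$. Hence every generator
$$
s_\lambda=\sum_{\alpha\in s(\lambda)\Sigma}s_{\lambda\alpha}s_\alpha^*
$$
lies in that copy, which is therefore all of $C^*(\Lambda)$. ∎

## References

Statement numbers in [ES], [G] and [RSY] refer to the arXiv versions.

[BEH] O. Bratteli, G. A. Elliott and R. H. Herman, *On the possible temperatures of a dynamical system*, Comm. Math. Phys. **74** (1980), 281–295.

[EL] R. Exel and T. A. Loring, *Almost commuting unitary matrices*, Proc. Amer. Math. Soc. **106** (1989), 913–915.

[ES] D. G. Evans and A. Sims, *When is the Cuntz–Krieger algebra of a higher-rank graph approximately finite-dimensional?*, J. Funct. Anal. **263** (2012), 183–215; arXiv:1112.4549.

[Ev] D. G. Evans, *On higher-rank graph $C^*$-algebras*, PhD thesis, Cardiff University, 2002.

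[G] E. Gardella, *Circle actions on UHF-absorbing $C^*$-algebras*, arXiv:1406.4198.

[HLM] R. Hazrat, H. Li and P. Mukherjee, *Some more talents of the talented monoid of a higher-rank graph*, arXiv:2608.12798.

[JKK] J. A. Jeong, E. J. Kang and S. H. Kim, *AF labeled graph $C^*$-algebras*, arXiv:1303.0919.

[KPR] A. Kumjian, D. Pask and I. Raeburn, *Cuntz–Krieger algebras of directed graphs*, Pacific J. Math. **184** (1998), 161–174.

[PW] W. Pusz and S. L. Woronowicz, *Passive states and KMS states for general quantum systems*, Comm. Math. Phys. **58** (1978), 273–290.

[RSY] I. Raeburn, A. Sims and T. Yeend, *The $C^*$-algebras of finitely aligned higher-rank graphs*, J. Funct. Anal. **213** (2004), 206–240; arXiv:math/0305370.
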